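\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[A Short Proof of the Braun--Hough Theorem]{A Short Proof of the Braun--Hough Theorem\\ on Products of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Braun and Hough that the homomorphism complex of maximal chains in a product of chains has an optimal discrete Morse matching, with vanishing incidence numbers and with critical cells described by descent sets.
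  The matching inserts or deletes one pair of parentheses at the first defect of a word.
  A lexicographic comparison shows that it is acyclic, and the incidence numbers vanish because the indicator function of a class of parallel cubes is a cocycle.
  The same proof applies to every finite distributive lattice.
\end{abstract}

\maketitle

\section{Introduction}

Homomorphism complexes turn a set of structure-preserving maps into a topological space.
They grew out of Lov\'asz's work on chromatic numbers~\cite{Lovasz} and were developed for graphs by Babson and Kozlov~\cite{BabsonKozlov}.
Braun and Hough~\cite{BraunHough} used the construction to attach to a graded poset $P$ a complex $\Hom(P)$ whose vertices are the maximal chains of $P$.
Their main result, Theorem~\ref{thm:main} below, gives an optimal discrete Morse matching when $P$ is a product of chains.
They assemble the matching by iterating the Patchwork Theorem, once for each letter of a word, and they show that the incidence numbers vanish by means of a sign-reversing involution on alternating paths.

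These complexes have also been studied under other names.
For a Boolean algebra one obtains a model of the real no-$3$-equal space, whose homology was found by Bj\"orner and Welker~\cite{BjornerWelker}.
Severs and White~\cite{SeversWhite} gave an optimal matching in that case, and Alpert and Manin~\cite{AlpertManin} prove optimality by constructing a cycle for each critical cell.
For related calculations on spaces of directed paths, see Meshulam and Raussen~\cite{MeshulamRaussen} and Ziemia\'nski~\cite{Ziemianski}.
Closest to the present paper is the work of Guba and Sapir~\cite[Section 9]{GubaSapir}, who used Brown's collapsing schemes~\cite{Brown} to show that the Squier complex of a complete rewriting system has free homology, with the essential (that is, critical) cubes as a basis.
Their theorem applies here: for a product of chains, $\Hom(P)$ is a component of the Squier complex of the rules $ba\to ab$, $b>a$ (compare~\cite{Farley} for the Boolean case).
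In Brown's method, the boundary maps are found by rewriting faces into normal form along a well-founded order.

In this paper we prove the full theorem of Braun and Hough without poset fibers, involutions on paths, explicit cycles, or normal form calculations.
Two of the ideas are borrowed.
Our matching is the collapsing scheme of Guba and Sapir, written out for the rules above.
The use of classes of parallel cells, in which every companion of a critical cell is matched upward, comes from Farley and Sabalka's study of tree braid groups~\cite[Section 4, especially Lemma 4.1(5)]{FarleySabalka}.
Our contribution is to combine them so that each assertion of the theorem takes one paragraph, and so that the only fact needed about signs is that opposite facets of a cube have opposite ones.
We use no result of the papers just discussed; apart from elementary cellular homology, we quote only the main theorem of discrete Morse theory.

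The paper is organized as follows.
Section~\ref{sec:morse} recalls discrete Morse theory and records a test for the vanishing of incidence numbers.
Section~\ref{sec:chains} defines the complexes and describes their cells.
Section~\ref{sec:products} states and proves the main theorem.
Section~\ref{sec:examples} treats some special cases and the extension to distributive lattices.

\section{Discrete Morse Theory}\label{sec:morse}

Let $X$ be a finite polyhedral complex with oriented cells; the empty set is not counted as a cell.
We write $\rho\prec\sigma$ when $\rho$ is a facet of $\sigma$, and $[\rho:\sigma]=\pm1$ for the incidence number.

\begin{definition}
  A \emph{matching} on the face poset of $X$ is a collection of disjoint pairs of cells $\rho\prec u(\rho)$.
  In such a pair $\rho$ is a \emph{lower} cell and $u(\rho)$ is an \emph{upper} cell.
  Unmatched cells are \emph{critical}.
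  When $\rho$ is lower and $\rho'\neq\rho$ is a facet of $u(\rho)$, we write $\rho\to\rho'$ and put
  \[
    \veps(\rho,\rho')=-[\rho:u(\rho)]\,[\rho':u(\rho)] \, .
  \]
  The matching is \emph{acyclic} if these arrows form no directed cycle.
  An acyclic matching is \emph{optimal} if no acyclic matching has fewer critical cells in any dimension.
\end{definition}

\begin{theorem}[Forman~\cite{Forman}; see {\cite[Theorem 11.13]{Kozlov}}]\label{thm:forman}
  Let $M$ be an acyclic matching on the face poset of $X$.
  Then $X$ is homotopy equivalent to a CW complex, the \emph{Morse complex}, with one $k$-cell for each critical $k$-cell.
  For critical cells $\sigma$ and $\tau$ with $\dim\sigma=\dim\tau+1$, the incidence number in the Morse complex is
  \begin{equation}\label{eqn:morse}
    [\tau:\sigma]_M=\sum\,[\rho_0:\sigma]\,\veps(\rho_0,\rho_1)\cdots\veps(\rho_{s-1},\rho_s) \, ,
  \end{equation}
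  summed over all sequences $\sigma\succ\rho_0\to\cdots\to\rho_s=\tau$ with $s\geq0$.
\end{theorem}

We never evaluate the terms of this sum.
Instead we use the following routine consequence of its form.

\begin{lemma}\label{lem:cocycle}
  Let $\tau$ be a critical $k$-cell of an acyclic matching $M$.
  Suppose that $f$ is an integral cellular $k$-cocycle with $f(\tau)=1$, and that every other cell on which $f$ is nonzero is lower.
  Then $[\tau:\sigma]_M=0$ for every critical $(k+1)$-cell $\sigma$.
\end{lemma}

\begin{proof}
  For a lower $k$-cell $\rho$, the equation $f(\partial u(\rho))=0$ says that $f(\rho)=\sum_{\rho\to\rho'}\veps(\rho,\rho')f(\rho')$.
  Substitute this repeatedly into
  \[
    0=f(\partial\sigma)=\sum_{\rho_0\prec\sigma}[\rho_0:\sigma]\,f(\rho_0) \, .
  \]
  By acyclicity the process stops.
  It leaves the term $[\rho_0:\sigma]\,\veps(\rho_0,\rho_1)\cdots\veps(\rho_{s-1},\rho_s)f(\rho_s)$ for each sequence $\sigma\succ\rho_0\to\cdots\to\rho_s$ in which $\rho_s$ is not lower.
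  For such a sequence $f(\rho_s)$ is $1$ if $\rho_s=\tau$ and $0$ otherwise, so the total is~\eqref{eqn:morse}.
\end{proof}

\section{Complexes of Maximal Chains}\label{sec:chains}

Let $C_N$ be the chain $0<1<\cdots<N$.

\begin{definition}[\cite{BraunHough}]
  Let $P$ be a finite graded poset of rank $N$.
  The cells of $\Hom(P)=\Hom(C_N,P)$ are the tuples $(\eta_0,\ldots,\eta_N)$ of nonempty subsets of $P$ such that $p_0<\cdots<p_N$ for every choice of $p_j\in\eta_j$.
  Such a cell is the product of the simplices with vertex sets $\eta_j$, and its faces are obtained by passing to nonempty subsets of the $\eta_j$.
\end{definition}

Fix a vector $\bi=(i_1,\ldots,i_n)$ of positive integers with sum $N$, and let $\Hom(\bi)=\Hom(C_{i_1}\times\cdots\times C_{i_n})$.
A \emph{word} is a permutation $w=w_1\cdots w_N$ of the multiset $\{1^{i_1},\ldots,n^{i_n}\}$, and its descent set is $\Des(w)=\{j: w_j>w_{j+1}\}$.
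A \emph{parenthesized word} is a word in which some disjoint factors $ba$ with $b>a$ have been enclosed in parentheses.
We call these factors \emph{pairs} and the remaining letters \emph{free}.
The following encoding is the one used in~\cite{BraunHough}; we include the proof.

\begin{lemma}\label{lem:cells}
  The cells of $\Hom(\bi)$ correspond bijectively to the parenthesized words.
  A cell $\sigma$ with $k$ pairs is a $k$-cube.
  Its facets are the cells $\sigma_j^+$ and $\sigma_j^-$, $1\leq j\leq k$, obtained by \emph{releasing} the $j$-th pair $(ba)$ as $ba$ and as $ab$, respectively.
  With suitable orientations,
  \begin{equation}\label{eqn:boundary}
    \partial\sigma=\sum_{j=1}^k(-1)^{j-1}(\sigma_j^+-\sigma_j^-) \, .
  \end{equation}
\end{lemma}

\begin{proof}
  Regard the product of chains as a box in $\ZZ^n$, with unit vectors $e_1,\ldots,e_n$.
  In any cell, the elements of $\eta_j$ have rank $j$.
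  Suppose that $\eta_j$ contains distinct elements $p$ and $q$, so that $0<j<N$.
  An element of $\eta_{j-1}$ is covered by both and therefore equals $z=p\wedge q$.
  Likewise $\eta_{j+1}=\{p\vee q\}$.
  Writing $p=z+e_a$ and $q=z+e_b$, we have $p\vee q=z+e_a+e_b$.
  Only $p$ and $q$ lie strictly between $z$ and $z+e_a+e_b$, so $\eta_j=\{p,q\}$.

  Thus the cells are exactly the routes from $\mathbf{0}$ to $\bi$ made of steps $z,\,z+e_a$ and squares $z,\,\{z+e_a,z+e_b\},\,z+e_a+e_b$ with $b>a$.
  Record a step by $a$ and a square by $(ba)$.
  The cell is a product of edges, one for each square, and the endpoints of that edge are the two ways $ab$ and $ba$ around the square.
  Orienting each edge from $ab$ to $ba$ and taking the product from left to right gives~\eqref{eqn:boundary}.
\end{proof}

\section{Products of Chains}\label{sec:products}

\begin{theorem}[Braun and Hough~\cite{BraunHough}]\label{thm:main}
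  The face poset of $\Hom(\bi)$ has an optimal acyclic matching whose Morse complex has all incidence numbers equal to zero.
  Hence $H_k(\Hom(\bi);\ZZ)$ is free, and its rank is the number of critical $k$-cells.
  The critical cells are in bijection with the words $w$ such that, in the decomposition
  \[
    \Des(w)=\biguplus_t\{m_t,m_t+1,\ldots,m_t+q_t\}
  \]
  into maximal intervals of consecutive integers, every $q_t$ is congruent to $1$ or $2$ modulo $3$.
  The critical cell corresponding to $w$ has dimension $\sum_t\lceil q_t/3\rceil$.
\end{theorem}

The three subsections below construct the matching, identify its critical cells, and prove optimality.

\subsection{The matching}

\begin{definition}
  A \emph{defect} of a cell, or of an initial segment of a cell, is one of the following:
  \begin{itemize}
  \item an \emph{open} defect: two adjacent free letters $ba$ with $b>a$;
  \item a \emph{closed} defect: a pair $(ba)$ that does not immediately follow a free letter larger than $b$.
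  \end{itemize}
  Defects are ordered from left to right by the position of $b$.
\end{definition}

Consider two cells $x\,ba\,y$ and $x(ba)y$.
In each of them, the displayed letters form the first defect if and only if
\begin{equation}\label{eqn:first}
  \text{$x$ has no defect and does not end with a free letter larger than $b$.}
\end{equation}
Inserting or deleting the parentheses at the first defect is therefore an involution on the cells that have a defect.
This is our matching.
A cell is lower if its first defect is open, upper if its first defect is closed, and critical if it has no defect.

\begin{example}
  The cell $3(21)42(31)4$ of $\Hom(2,2,2,2)$ has the open defect $42$ followed by the closed defect $(31)$.
  It is lower, and is matched with $3(21)(42)(31)4$.
\end{example}

\begin{proof}[Proof of acyclicity]
  Order the cells of a given dimension lexicographically as strings of symbols, with the parentheses larger than all letters.
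  Every cell on a directed cycle is lower, so it suffices to show that if $\rho\to\rho'$ and $\rho'$ is lower, then $\rho'$ precedes $\rho$.
  Write $\rho=x\,ba\,y$ and $u(\rho)=x(ba)y$.
  The cell $\rho'$ is obtained by releasing a pair of $u(\rho)$.
  This pair is not in $y$, since $\rho'$ would then be upper by~\eqref{eqn:first}.
  If it is the displayed pair, then $\rho'=x\,ab\,y$, which precedes $\rho$.
  If it is in $x$, then at the first place where the two strings differ, $\rho'$ has a letter and $\rho$ has a parenthesis, so again $\rho'$ precedes $\rho$.
\end{proof}

\subsection{The critical cells}

A \emph{run} of a word is a maximal strictly decreasing factor.

\begin{proof}[Proof of the bijection]
  Two adjacent letters of a word $w$ decrease exactly when they lie in the same run.
  So a parenthesization of $w$ has no defect if and only if, within each run, no two free letters are adjacent and every pair immediately follows a free letter.
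  In other words, each run alternates between free letters and pairs, starting with a free letter:
  \[
    \bullet\,(\bullet\,\bullet)\,\bullet\,(\bullet\,\bullet)\,\bullet\,\cdots \, .
  \]
  A run of $\ell$ letters can be parenthesized in this way if and only if $\ell\not\equiv2\pmod 3$, and then in exactly one way, with $\lfloor\ell/3\rfloor$ pairs.
  Runs of one letter impose no condition and contain no pair.
  The other runs correspond to the maximal intervals of $\Des(w)$, with $\ell=q_t+2$.
  Since $\lfloor(q_t+2)/3\rfloor=\lceil q_t/3\rceil$, deleting the parentheses gives the bijection and the dimension stated in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Optimality}

Every $k$-cell can be written uniquely as
\[
  v_0(b_1a_1)v_1\cdots(b_ka_k)v_k \, ,
\]
where the $v_j$ are possibly empty strings of free letters.
Call two cells \emph{parallel} if one is obtained from the other by permuting the letters within each $v_j$.
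This is an equivalence relation.

\begin{proof}[Proof of optimality]
  Let $\tau=v_0(b_1a_1)\cdots(b_ka_k)v_k$ be critical, and let $f$ be the cochain equal to $1$ on the cells parallel to $\tau$ and $0$ on all others.
  For any cell $\sigma$, the facets $\sigma_j^+$ and $\sigma_j^-$ differ by an exchange of adjacent free letters, so they are parallel.
  By~\eqref{eqn:boundary}, $f$ is a cocycle.

  Now let $\rho=v_0'(b_1a_1)\cdots(b_ka_k)v_k'$ be parallel to $\tau$ and different from it, and take the least $j$ with $v_j'\neq v_j$.
  The string $v_j$ is weakly increasing, so its rearrangement $v_j'$ is not, and $v_j'$ contains an open defect.
  No defect begins before $v_j'$, because that part of $\rho$ agrees with $\tau$ and is empty or ends with a pair.
  Hence the first defect of $\rho$ is open, and $\rho$ is lower.
  By Lemma~\ref{lem:cocycle}, $[\tau:\sigma]_M=0$ for every critical $(k+1)$-cell $\sigma$.

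  All boundary maps of the Morse complex therefore vanish, so $H_k(\Hom(\bi);\ZZ)$ is free of rank equal to the number of critical $k$-cells.
  By Theorem~\ref{thm:forman}, every acyclic matching has at least this many critical $k$-cells, so ours is optimal.
  This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
  In $\Hom(1,1,1,1)$, the only other cell parallel to the critical edge $34(21)$ is $43(21)$, which is lower.
  The two edges lie in just one square, and they cancel when $f$ is applied to its boundary
  \[
    \partial\big((43)(21)\big)=43(21)-34(21)-(43)21+(43)12 \, .
  \]
\end{example}

\section{Special Cases and an Extension}\label{sec:examples}

\subsection{At most three chains}

The calculations of~\cite{BraunHough} for $n\leq 3$ can be read off from the critical cells.
If $n\leq2$, then runs have at most two letters, so the weakly increasing word is the only critical cell and $\Hom(\bi)$ is contractible.
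If $\bi=(r,s,t)$, then the critical $k$-cells are the cells
\[
  v_0\,3(21)\,v_1\,3(21)\cdots3(21)\,v_k
\]
with each $v_j$ weakly increasing.
The $r-k$ remaining copies of $1$ can be distributed among $v_0,\ldots,v_k$ in $\binom{r}{k}$ ways, and similarly for $2$ and $3$.
Thus $H_k(\Hom(r,s,t);\ZZ)$ has rank $\binom{r}{k}\binom{s}{k}\binom{t}{k}$.

\subsection{Distributive lattices}

Every finite distributive lattice is isomorphic to the lattice $J(P)$ of order ideals of a finite poset $P$.
Label the elements of $P$ by $1,\ldots,N$ so that $a<_Pb$ implies $a<b$, and write linear extensions of $P$ as permutations of the labels.

\begin{corollary}
  Theorem~\ref{thm:main} holds for $\Hom(J(P))$, with the linear extensions of $P$ in place of the words.
  In particular, $\Hom(L)$ has torsion-free homology for every finite distributive lattice $L$.
\end{corollary}

\begin{proof}
  Repeat the proof of Lemma~\ref{lem:cells} with $z\cup\{a\}$ in place of $z+e_a$.
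  It shows that the cells are the parenthesized linear extensions in which the two letters of each pair are incomparable in $P$, with the same facets and the same formula~\eqref{eqn:boundary}.
  Incomparability is automatic: if $b>a$ and $b$ precedes $a$ in a linear extension, then the labeling excludes $b<_Pa$ and the order of appearance excludes $a<_Pb$.
  So every parenthesized linear extension is a cell, and the three proofs in Section~\ref{sec:products} apply without change.
\end{proof}

\end{document}
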